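\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{thmstar}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\ve}{v^\varepsilon}
\newcommand{\Pe}{P^\varepsilon}
\newcommand{\Ke}{K^\varepsilon}
\newcommand{\We}{W^\varepsilon}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\md}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
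\newcommand{\fA}{\mathfrak A}
\newcommand{\loc}{\mathrm{loc}}

\title{Averaging of parabolic equations with stiff transport terms\\ along general incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large drift limit of parabolic equations on the whole space, for ill-prepared data and for incompressible flows which may shear, stretch or mix. The solution composed with the fast flow converges strongly at every positive time, for all periodic or stationary random coefficients and for all flows confined by a first integral of finite energy. The diffusion matrix is only measurable and locally elliptic. The limit is also the limit of the heat flows associated with the finite time averages of the diffusion matrix, although these averages may be unbounded. As a consequence we characterize the periodic dissipation enhancing flows in every dimension. For arbitrary flows an asymptotic description still holds locally in space, but global strong convergence can fail, even for a Schwartz vector field whose orbits are all bounded.
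\end{abstract}

\section{Introduction}

A quantity which diffuses while being carried by a very fast flow evolves on two time scales, and one would like an effective description of the slow one. The model problem is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_t\ue-\dv_y(D(y)\nabla_y\ue)+\dfrac1\eps\,b(y)\cdot\nabla_y\ue=0,&(t,y)\in\R_+\times\R^m\\[1mm]
\ue(0,y)=\uin(y),&y\in\R^m,
\end{array}\right.
\end{equation}
with a divergence free drift $b$ and symmetric positive matrices $D(y)$. Such problems arise for strongly magnetized plasmas and for passive scalars at large P\'eclet number. The drift is absent from the energy identity
\begin{equation}\label{energy}
\int_{\R^m}|\ue(t)|^2\md y+2\int_0^t\!\!\int_{\R^m}|D^{1/2}\nabla\ue|^2\md y\md\tau=\int_{\R^m}|\uin|^2\md y,
\end{equation}
so the solutions are bounded uniformly in $\eps$. They oscillate, however, and the question is whether they converge once they have been composed with the flow of $b/\eps$.

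Blanc, Bostan and Boyer \cite{BBB} prove strong convergence when there is a basis of vector fields commuting with $b$, in which $D$ is uniformly elliptic and has two bounded derivatives. The limit solves a heat equation whose diffusion matrix is an ergodic average of $D$. Holding, Hutridurga and Rauch \cite{HHR} obtain a related weak convergence result, which also allows fast spatial oscillations of the coefficients. They assume that the Jacobian matrix of the flow is bounded for all times and that the coefficients have mean values along the flow. In both works unbounded stretching is forbidden. This excludes non-constant shear flows, differential rotations, cellular flows and every flow with a hyperbolic orbit.

Stretching is central to another line of work. On compact manifolds, Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} show that all solutions relax instantly in the limit if and only if $b\cdot\nabla$ has no non-constant eigenfunction in $H^1$. For operators with compact resolvent, Zlato\v s \cite{Zl} proves that solutions spend most of the time near the span of the $H^1$ eigenfunctions, and asks for an effective equation on this span; see Vukadinovic \cite{Vu} for averaging results in that direction. The limit dynamics of first integrals is studied in \cite{BHN,FS}, the latter by a method going back to \cite{BGW}. On the whole space, compactness is lost and eigenfunctions no longer describe the limit, as a constant drift already shows. There, \cite{Zl} characterizes the periodic planar flows for which all solutions tend to zero, and leaves the case $m\ge3$ open.

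In this paper we remove the commuting basis, the bound on the Jacobian matrix and the regularity of $D$. We prove strong convergence for every periodic or stationary random flow, in any dimension, and for confined flows. We also determine what remains true with no assumption at infinity. The results are stated in Section \ref{Main}, together with the formal argument behind them. Section \ref{Average} constructs the averaged diffusion operator and gives examples. Section \ref{Well} collects the estimates on \eqref{eq}. Section \ref{Two} contains the two convergence statements on which the paper rests; both concern pairs of particles. The main theorems are deduced in Section \ref{Proofs}, and Appendix \ref{App} deals with well posedness.

\section{Main results and formal approach}\label{Main}

Throughout the paper we assume that
\begin{gather}
b\in W^{1,\infty}_\loc(\R^m),\qquad \dv b=0,\qquad |b(y)|\le C(1+|y|),\label{Hb}\\
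D={}^tD>0\text{ is measurable},\qquad D^{-1}\in L^\infty_\loc(\R^m),\qquad |D(y)|\le C(1+|y|)^2.\label{HD}
\end{gather}
The coefficients are real, while functions may be complex valued. We set
\[
a(\phi,\psi)=\int_{\R^m}D\nabla\phi\cdot\nabla\bar\psi\md y,\qquad V=\{\phi\in L^2(\R^m)\cap H^1_\loc(\R^m):a(\phi):=a(\phi,\phi)<\infty\},
\]
and $a(\phi)=+\infty$ outside $V$. The flow $Y(s;y)$ of $b$ is global, locally Lipschitz and measure preserving, so $U(s)\phi=\phi\circ Y(-s;\cdot)$ is a unitary group on $L^2(\R^m)$. A \emph{first integral} is a function fixed by this group. As in \cite{BBB}, we study the filtered solutions
\[
\ve(t,z)=\ue(t,Y(t/\eps;z)).
\]
They satisfy $\partial_t\ve=\dv((G(t/\eps)D)\nabla\ve)$, where
\[
(G(s)D)(z)=\partial Y(s;z)^{-1}\,D(Y(s;z))\;{}^t\partial Y(s;z)^{-1}.
\]
We denote by $\ave D_S=\frac1S\int_0^SG(s)D\md s$ the finite time averages. Here is a short version of our results.

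\begin{thmstar}
Let $\uin\in L^2(\R^m)$.
\begin{enumerate}
\item Assume that $b$ and $D$ are periodic, or stationary random, or that the flow has a positive first integral in $V$. Then for any $t>0$ the two limits in
\[
\lim_{\eps\searrow0}\ve(t)=\lim_{S\to+\infty}e^{\,t\dv(\ave D_S\nabla)}\uin
\]
exist strongly in $L^2$ (in quadratic mean, in the random case) and are equal.
\item The conclusion can fail under \eqref{Hb}, \eqref{HD} alone, even if all orbits are bounded.
\end{enumerate}
\end{thmstar}

A two-scale expansion of $\ve$ leads to the matrix $\lim_S\ave D_S$, which in general does not exist: for a shear flow $\ave D_S$ grows like $S^2$. We argue differently. Let $Z(y,z)$ be a function of two points such that $Z(Y(s;y),Y(s;z))=Z(y,z)$, and suppose that $\uin(y)=\int Z(y,z)g(z)\md z$. Then
\[
\ue(t,y)=\int_{\R^m}\We(t,y,z)\,g(Y(-t/\eps;z))\md z,
\]
where
\begin{equation}\label{doubled}
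\partial_t\We-\dv_y(D(y)\nabla_y\We)+\frac1\eps\big(b(y)\cdot\nabla_y+b(z)\cdot\nabla_z\big)\We=0,\qquad\We(0)=Z.
\end{equation}
The datum $\uin$ is ill prepared, but the datum of \eqref{doubled} is well prepared. So $\We$ converges by an energy argument, with no regularity and no compactness. It remains to treat the data orthogonal to all functions of this form. For them, any weak limit of the correlation $\int_0^T\ue(t,y)\ue(t,z)\md t$ is itself an invariant function of two points, and is orthogonal to all such functions. It must therefore vanish.

We make this precise in two settings, which are treated together.
\begin{itemize}
\item[(S)] \emph{Stationary setting.} The group $\Gamma=\Z^m$ acts by measure preserving maps $\theta_k$ on a countably generated probability space $(\Omega,\PP)$. The fields $b,D$ are measurable in $(\omega,y)$, with $b(\theta_k\omega,y)=b(\omega,y+k)$ and $D(\theta_k\omega,y)=D(\omega,y+k)$. They satisfy \eqref{Hb}, \eqref{HD} for each $\omega$, with bounds which may depend on $\omega$. We put $F=[0,1)^m$.
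\item[(D)] \emph{Deterministic setting.} Only \eqref{Hb}, \eqref{HD} are assumed. Here $\Omega$ is a point, $\Gamma=\{0\}$ and $F=\R^m$.
\end{itemize}
No ergodicity or moment condition is imposed in (S). Periodic coefficients fall under (S) with $\Omega$ a point, and almost periodic ones with $\Omega$ their hull. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H=L^2(\Omega\times\R^m)$.

A \emph{kernel} is a measurable function $X(\omega,y,z)$ such that $X(\theta_k\omega,y,z)=X(\omega,y+k,z+k)$ for all $k\in\Gamma$. We set
\[
\|X\|_\cH^2=\E\int_F\int_{\R^m}|X(\omega,y,z)|^2\md y\md z,\qquad\fa(X)=\E\int_Fa(X(\omega,\cdot,z))\md z.
\]
The kernels with $\|X\|_\cH<\infty$ form a Hilbert space $\cH$. Those with also $\fa(X)<\infty$ form a Hilbert space $\cV$. The invariant kernels of finite energy form the closed subspace
\[
\cV_0=\{Z\in\cV:Z(\omega,Y(s;y),Y(s;z))=Z(\omega,y,z)\text{ a.e., for all }s\in\R\}.
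\]
For $g$ in the space $L^2_c$ of compactly supported functions of $L^2(\R^m)$, let $Xg=\int X(\cdot,\cdot,z)g(z)\md z$. We denote by $\Pi$ the orthogonal projection of $H$ onto the closed span of the functions
\[
c\,Zg,\qquad c\in L^\infty(\Omega),\quad Z\in\cV_0,\quad g\in L^2_c.
\]
Finally, $A_S=-\dv(\ave D_S\nabla)$ is the self-adjoint operator associated with the form
\[
a_S(\phi)=\frac1S\int_0^Sa(U(s)\phi)\md s=\int_{\R^m}\ave D_S\nabla\phi\cdot\nabla\bar\phi\md z,
\]
defined wherever it is finite. This form is closed by Fatou's lemma, and finite on $C^1_c$. The operator $A_S$ is the dynamic Laplacian of Froyland \cite{Fr}; see \cite{KS} for averaging over a bounded range of the fast time. The next statement replaces the ergodic average of a matrix field.

\begin{thm}\label{ThAve}
In both settings there is a non negative self-adjoint operator $\ave A$ on $\Pi H$ such that
\[
\lim_{S\to+\infty}\|e^{-tA_S}f-e^{-t\ave A}f\|=0,\qquad f\in\Pi H,\quad t\ge0.
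\]
In setting (D), let $V^{(\lambda)}=\{\phi\in V:U(s)\phi=e^{-i\lambda s}\phi\text{ for all }s\}$, and let $A^{(\lambda)}$ be the operator associated with the restriction of $a$ to $V^{(\lambda)}$, on the $L^2$ closure of this space. Then
\[
\Pi H=\bigoplus_{\lambda\in\R}\overline{V^{(\lambda)}},\qquad\ave A=\bigoplus_{\lambda\in\R}A^{(\lambda)}.
\]
\end{thm}

From now on the limit profile is
\[
v(t)=e^{-t\ave A}\,\Pi\uin.
\]

\begin{thm}\label{ThMain}
Let $\uin\in H$. In setting (D), assume that there is a first integral $\chi\in V$ such that $\uin=0$ a.e.\ on $\{\chi=0\}$. In setting (S), assume nothing more. Then
\[
\lim_{\eps\searrow0}\ \sup_{t\ge\delta}\|\ve(t)-v(t)\|=0\quad(\delta>0),\qquad\lim_{S\to+\infty}\|e^{-tA_S}\uin-v(t)\|=0\quad(t>0).
\]
One may take $\delta=0$ if and only if $\Pi\uin=\uin$.
\end{thm}

Thus $(I-\Pi)\uin$ is dissipated in an initial layer. The confined case is a whole space counterpart of the compact theory in \cite{CKRZ,Zl,Vu}, and we claim no novelty for the form of its limit. The stationary case is our main contribution.

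When the flow does not stretch, there is no initial layer and we recover the limit model of \cite{BBB}, now for rough diffusion matrices.

\begin{thm}\label{ThBounded}
Assume that $G(s)D\le\kappa D$ for some constant $\kappa$ and all $s\in\R$, and that one of the following holds:
\begin{itemize}
\item[(a)] the setting is (S);
\item[(b)] the setting is (D) and almost every orbit is bounded;
\item[(c)] the setting is (D), the family $(G(s)D)_{s\ge0}$ is relatively compact in $L^1_\loc$, and $\ave D_S$ converges in $L^1_\loc$.
\end{itemize}
Then $\ave D=\lim_S\ave D_S$ exists locally in measure. For $\uin\in H$, let $w$ be the variational solution of $\partial_tw=\dv(\ave D\nabla w)$, $w(0)=\uin$. For any $T>0$ we have
\[
\lim_{\eps\searrow0}\Big\{\sup_{0\le t\le T}\|\ve(t)-w(t)\|^2+\int_0^T\E\,a(\ve(t)-w(t))\md t\Big\}=0.
\]
In cases (a) and (b), $\Pi=I$ and $w=v$.
\end{thm}

\begin{remark}
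Let $R^{-1}$ be the matrix whose columns are the commuting fields of \cite{BBB}; they grow at most linearly. Then $R\,(G(s)D)\,{}^tR=(RD\,{}^tR)\circ Y(s;\cdot)$. The hypothesis $\alpha I_m\le RD\,{}^tR\le\Lambda I_m$ of that paper therefore gives \eqref{HD} and $\kappa=\Lambda/\alpha$. Its derivative bounds make the fields $G(s)D$ locally equi-Lipschitz. To define $\ave D$, the arXiv version also asks that $RD\,{}^tR\in L^2(\R^m)$. This conflicts with the lower bound, and has to be read locally, or as the assumption that the average exists. Case (c) contains the convergence theorem of \cite{BBB} whenever $\ave D$ exists. Cases (a) and (b) prove that it exists and need no regularity of $D$.
\end{remark}

Following \cite{Zl}, we call $b$ \emph{dissipation enhancing} if $\|\ue(t)\|\to0$ for all $\uin\in H$ and $t>0$. For periodic $b$, a \emph{Bloch eigenfunction} of quasi-momentum $\xi\in\R^m$ is a nonzero $\phi\in H^1_\loc(\R^m)$ such that, for some $\lambda\in\R$,
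\[
\phi(y+k)=e^{i\xi\cdot k}\phi(y)\quad(k\in\Z^m),\qquad\phi\circ Y(s;\cdot)=e^{i\lambda s}\phi\quad(s\in\R).
\]
The second part of the next theorem gives the characterization left open in \cite{Zl} for $m\ge3$.

\begin{thm}\label{ThEnh}
In setting (S), $b$ is dissipation enhancing if and only if $\cV_0=\{0\}$. For periodic coefficients, this holds if and only if there is at least one $\xi\in\R^m$ which is not the quasi-momentum of a Bloch eigenfunction.
\end{thm}

One would like to drop the assumptions at infinity in Theorem \ref{ThMain} as well. An example with two different limit points, due to coefficients without mean values along the flow, is given in \cite{HHR}. We show that this kind of instability is always present unless the limit is $v$, and that bounded orbits do not prevent a loss of compactness.

\begin{thm}\label{ThGen}
Consider setting (D).
\begin{enumerate}
\item For every $\uin\in L^2(\R^m)$, the difference $\ue(t,y)-v(t,Y(-t/\eps;y))$ tends to $0$ in $L^2_\loc([0,+\infty)\times\R^m)$.
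\item Assume that $D\ge\alpha I_m$ with $\alpha>0$, and that $\ve(t)$ does not converge to $v(t)$ in $L^2(\R^m)$ for some $t>0$. Then for any $\delta>0$ there is $\gamma\in C^\infty(\R^m)$, $1\le\gamma\le1+\delta$, such that the filtered solutions associated with $b$, $\gamma D$, $\uin$ have no strong limit in $L^2(\R^m)$ at time $t$.
\item For $m=3$ and $D=I_3$, there are a divergence free field $b$ in the Schwartz class, all of whose orbits are bounded, and $\uin\in C_c^\infty(\R^3)$, such that $(\ve(1))_{\eps>0}$ is not relatively compact in $L^2(\R^3)$ as $\eps\searrow0$.
\end{enumerate}
\end{thm}

\begin{remark}
We prove no convergence rate; the $\mathcal O(\eps)$ estimate of \cite{BBB}, which needs a smooth corrector, is a separate matter. Degenerate matrices $D$ are not treated. We do not know whether the convergence in Theorem \ref{ThMain} holds almost surely.
\end{remark}

\section{The average of the diffusion operator}\label{Average}

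For $f\in H$ and $k\in\Gamma$ we put $f_k(\omega,y)=f(\theta_k\omega,y-k)$. The maps $\theta_k$ preserve $\PP$ and the sets $F+k$ tile $\R^m$. Hence
\begin{equation}\label{tile}
\E\sum_k\int_F|f_k|^2\md y=\|f\|^2,\qquad\E\sum_k\int_F|D^{1/2}\nabla f_k|^2\md y=\E\,a(f).
\end{equation}
For the same reason, any non negative kernel satisfies the mass transport identity
\begin{equation}\label{mass}
\E\int_{z\in F}\int_{y\in\R^m}X=\sum_k\E\int_F\int_FX(\theta_k\omega,y,z-k)\md y\md z=\E\int_{y\in F}\int_{z\in\R^m}X.
\end{equation}
The Cauchy--Schwarz inequality gives, for $g\in L^2_c$,
\begin{equation}\label{Xg}
\|Xg\|\le C_g\|X\|_\cH,\qquad\E\,a(Xg)\le C_g^2\,\fa(X).
\end{equation}

We call $f\in H$ \emph{elementary} if it is bounded and vanishes for $y$ outside a bounded subset of one tile $F+k$. For $f,g\in H$ we define the kernel
\[
[f,g](\omega,y,z)=\sum_kf_k(\omega,y)\,g_k(\omega,z).
\]
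By \eqref{tile} the series converges absolutely almost everywhere. Elementary functions span a dense subspace of $H$. Restriction to $z\in F$ identifies $\cH$ with $L^2(\Omega\times\R^m\times F)$, so the kernels $[f,g]$ with $f,g$ elementary span a dense subspace of $\cH$.

An operator $N$ on $H$ is \emph{admissible} if it is given by a measurable family $(N_\omega)$ of contractions of $L^2(\R^m)$, preserves real functions, and satisfies $N(f_k)=(Nf)_k$. Examples are $U(s)$ and $R_S=(I+A_S)^{-1}$. For $R_S$, the commutation follows from uniqueness, and measurability follows from Galerkin approximation of the Neumann problems on large balls. We write $N\otimes I$ for the action of $N_\omega$ on the variable $y$ of a kernel, and $I\otimes N$ for its action on $z$. We denote by $\cH_0$ the closure of $\cV_0$ in $\cH$.

\begin{pro}\label{Tensor}
Let $N,N'$ be admissible.
\begin{enumerate}
\item The operators $N\otimes I$ and $I\otimes N'$ are commuting contractions of $\cH$. Their product $N\otimes N'$ has adjoint $N^*\otimes N'^*$, and $(N\otimes N')[f,g]=[Nf,N'g]$ for elementary $f,g$. Moreover $((N\otimes I)X)g=N(Xg)$ for $g\in L^2_c$.
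\item We have $\fa((I\otimes N')X)\le\fa(X)$, with equality if $N'$ is unitary.
\item The projection $\Pi$ is admissible, and $(\Pi\otimes I)Z=Z$ for $Z\in\cH_0$.
\end{enumerate}
\end{pro}

\begin{proof}
1. The contraction property and the formula for the adjoint follow from the definition of the norm for $N\otimes I$, and from \eqref{mass} for $I\otimes N'$. Let $f,g$ be elementary. For fixed $z$ the sum $[f,g]$ has at most one term, so $(N\otimes I)[f,g]=[Nf,g]$. For a.e.\ $(\omega,y)$ the sequence $((Nf)_k(\omega,y))_k$ is square summable, and the $g_k$ have disjoint supports and bounded norms. The series $[Nf,g]$ thus converges in $L^2(\mathrm dz)$, and applying $N'$ term by term gives $[Nf,N'g]$. The other order gives the same result, and the commutation follows by density. The last identity holds because $N_\omega$ commutes with integration in $z$.

2. If $X\in\cV$, then by \eqref{mass} and \eqref{HD} the map $y\mapsto X(\omega,y,\cdot)$ is almost surely in $H^1_\loc(\R^m;L^2(\R^m))$. The bounded operator $N'_\omega$ commutes with $D^{1/2}(y)\nabla_y$, and we conclude by \eqref{mass}. If $N'$ is unitary, apply this to its inverse as well.

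3. Choose real kernels $Z_n$ spanning a dense subspace of $\cV_0$. Let $\Pi_\omega$ be the projection of $L^2(\R^m)$ onto the closed span of the functions $(Z_ng)(\omega)$, $n\ge1$, $g\in L^2_c$. Almost surely $Z_n(\omega)\in L^2(\R^m\times B)$ for every ball $B$, so a fixed countable set of real functions $g$ suffices. The Gram--Schmidt process then shows that $\Pi_\omega$ is measurable. The family is admissible, because the $Z_n$ are kernels and $L^2_c$ is translation invariant. A function $f\in H$ is orthogonal to all $c\,Z_ng$ if and only if $\Pi_\omega f(\omega)=0$ almost surely, so this family represents $\Pi$. Finally $((\Pi\otimes I)Z)g=Zg$ for all $Z\in\cV_0$ and all $g$. Hence $(\Pi\otimes I)Z=Z$ on $\cV_0$, and on $\cH_0$ by continuity.
\end{proof}

By dominated convergence, strong convergence of admissible operators for each $\omega$ implies strong convergence of their tensor products on $\cH$. In particular $\cU(s)=U(s)\otimes U(s)$ is a $C^0$-group of unitary operators. The space $\cV_0$ is the set of its fixed points in $\cV$, and
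\begin{equation}\label{aU}
\fa(\cU(s)X)=\fa((U(s)\otimes I)X),\qquad X\in\cH.
\end{equation}
Let $\fA$ be the self-adjoint operator on $\cH_0$ associated with the closed form $\fa$ on $\cV_0$. It is injective, since a constant in $L^2(\R^m)$ is zero. Therefore $e^{-t\fA}\to0$ strongly as $t\to+\infty$.

\begin{proof}[Proof of Theorem \ref{ThAve}]
Fix $X\in\cH_0$. Consider the convex lower semicontinuous functionals on $\cH$
\[
\cE(X')=\|X'-X\|_\cH^2+\fa(X'),\qquad\cE_S(X')=\frac1S\int_0^S\cE(\cU(s)X')\md s.
\]
By \eqref{aU}, $\cE_S(X')=\|X'-X\|_\cH^2+\E\int_Fa_S(X'(\omega,\cdot,z))\md z$. So $\cE_S$ is minimized by $X_S=(R_S\otimes I)X$. The minimizer of $\cE$ on $\cV_0$ is $X_*=(I+\fA)^{-1}X$. Put $\tilde X_S=\frac1S\int_0^S\cU(s)X_S\md s$. Jensen's inequality and the quadratic form of $\cE_S$ give
\[
\cE(\tilde X_S)+\|X_S-X_*\|_\cH^2\le\cE_S(X_S)+\|X_S-X_*\|_\cH^2\le\cE_S(X_*)=\cE(X_*).
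\]
Thus $(\tilde X_S)$ is bounded in $\cV$. Its weak limit points lie in $\cV_0$, because $\|\cU(s)\tilde X_S-\tilde X_S\|_\cH\le2|s|\,\|X\|_\cH/S$. Hence $\liminf\cE(\tilde X_S)\ge\cE(X_*)$, and $X_S\to X_*$.

We have shown that $R_S\otimes I\to(I+\fA)^{-1}$ strongly on $\cH_0$. The limit maps $\cH_0$ into itself, so the convergence extends to polynomials in these operators, and then to continuous functions on $[0,1]$. Taking the function $r\mapsto e^{t-t/r}$ and using \eqref{Xg}, we obtain
\begin{equation}\label{defA}
\lim_{S\to+\infty}e^{-tA_S}(c\,Xg)=c\,(e^{-t\fA}X)g,\qquad c\in L^\infty(\Omega),\ X\in\cH_0,\ g\in L^2_c.
\end{equation}
By density, $e^{-tA_S}$ converges strongly on $\Pi H$ to a contraction of $\Pi H$. These limits are self-adjoint, and by \eqref{defA} they form a $C^0$-semigroup. We denote it by $e^{-t\ave A}$.

In setting (D), an element $Z\in\cV_0$ is a Hilbert--Schmidt operator which commutes with $U(s)$ and maps $L^2$ into $V$. The closure of its range is spanned by the eigenspaces of $ZZ^*$ with positive eigenvalues. They are finite dimensional, invariant under $U(s)$ and contained in the range of $Z$. So they are spanned by elements of the spaces $V^{(\lambda)}$. Conversely, let $\phi\in V^{(\lambda)}$ have norm one. The kernel $\phi(y)\bar\phi(z)$ lies in $\cV_0$, so $\phi\in\Pi H$. Put $\phi_t=e^{-tA^{(\lambda)}}\phi$ and $W(t)=\phi_t(y)\bar\phi(z)$. For $Z\in\cV_0$ we have $Z\phi\in V^{(\lambda)}$, hence
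\[
\frac{\mathrm d}{\mathrm dt}(W(t),Z)_\cH=\frac{\mathrm d}{\mathrm dt}(\phi_t,Z\phi)=-a(\phi_t,Z\phi)=-\fa(W(t),Z).
\]
Therefore $W(t)=e^{-t\fA}W(0)$. In setting (D), \eqref{defA} extends by continuity to all $g\in L^2$. The choice $g=\phi$ gives $e^{-t\ave A}\phi=\phi_t$.
\end{proof}

\subsection{Examples}

Take $D=I_2$ and the Rankine vortex $b(y)=\min(1,|y|^{-2})\,(y_2,-y_1)$. The averages $\ave D_S$ are unbounded at every point outside the unit disc. Theorem \ref{ThMain} applies with $\chi=e^{-|y|^2}$. Expanding in Fourier series with respect to the angle, we see that $V^{(0)}$ consists of the radial functions of $H^1(\R^2)$. The other eigenfunctions are the non-radial angular modes which belong to $H^1_0$ of the unit disc. So in the limit the radial part of $\uin$ follows the heat equation in the plane. The remainder is erased at once outside the disc, and inside it follows the heat equation with a Dirichlet condition on the circle.

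Take now a periodic shear flow $b=\beta(y_2,\dots,y_m)e_1$. If $\xi_1\notin2\pi\Z$, each Fourier coefficient in $y_1$ of a Bloch eigenfunction vanishes outside a level set of $\beta$, and its modulus is in $H^1(\T^{m-1})$. Conversely, if $\psi\in H^1(\T^{m-1})\setminus\{0\}$ vanishes outside a level set, then $e^{i\xi\cdot y}\psi$ is a Bloch eigenfunction for every $\xi$. By Theorem \ref{ThEnh}, the flow is dissipation enhancing exactly when no such $\psi$ exists. For $m=2$ this means that $\beta$ has no plateau, in agreement with \cite{Zl}.

\section{Well posedness and uniform estimates}\label{Well}

In this section $\omega$ is fixed, and the norm and scalar product are those of $L^2(\R^m)$. The first two propositions are standard apart from the growth of the coefficients. They are proved in Appendix \ref{App}.

\begin{pro}\label{Product}
For $j=1,2$, let $u_j\in L^2(0,T;V)$ satisfy $\partial_tu_j+\eps^{-1}b\cdot\nabla u_j=\dv(D^{1/2}J_j)$ in the sense of distributions, with $J_j\in L^2((0,T)\times\R^m)^m$. Then $u_j\in C([0,T];L^2)$ and
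\[
\frac{\mathrm d}{\mathrm dt}(u_1,u_2)=-(J_1,D^{1/2}\nabla u_2)-(D^{1/2}\nabla u_1,J_2).
\]
\end{pro}

\begin{pro}\label{WP}
Let $\gamma\in L^\infty(\R^m;\mathbb C)$ satisfy $\re\gamma\ge c>0$. For $f\in L^2(\R^m)$ and $J\in L^2((0,T)\times\R^m)^m$, the problem
\[
\partial_tu+\eps^{-1}b\cdot\nabla u=\dv(\gamma D\nabla u+D^{1/2}J),\qquad u(0)=f
\]
has a unique solution in $L^2(0,T;V)$, and
\begin{equation}\label{est}
\|u(t)\|^2+c\int_0^ta(u)\md\tau\le\|f\|^2+\frac1c\int_0^t\|J\|^2\md\tau.
\end{equation}
For $\gamma=1$ and $J=0$, the solution $\Pe(t)f$ satisfies \eqref{energy}. The semigroup $\Pe(t)$ preserves positivity and contracts the $L^1$ and $L^\infty$ norms. Its adjoint is the semigroup associated with $-b$. As an operator on $H$ it is admissible.
\end{pro}

We write $\Ke(t)=U(-t/\eps)\Pe(t)$, so that $\ve(t)=\Ke(t)\uin$.

\begin{pro}\label{Dual}
If $f,\phi\in L^2(\R^m)$ and $a_{t/\eps}(\phi)<\infty$, then
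\begin{gather}
(\Ke(t)f,\phi)+\int_0^ta(\Pe(\tau)f,U(\tau/\eps)\phi)\md\tau=(f,\phi),\label{dual}\\
|(\Ke(t)f-f,\phi)|\le\|f\|\,\big(t\,a_{t/\eps}(\phi)\big)^{1/2}.\label{dual2}
\end{gather}
For fixed $s>0$, $\Pe(\eps s)\to U(s)$ and $\Pe(\eps s)^*\to U(-s)$ strongly as $\eps\searrow0$.
\end{pro}

\begin{proof}
The function $u_2(\tau)=U(\tau/\eps)\phi$ solves the transport equation, and $\int_0^ta(u_2)\md\tau=t\,a_{t/\eps}(\phi)$. Proposition \ref{Product} with $J_2=0$ gives \eqref{dual}. Then \eqref{dual2} follows from \eqref{energy}. Taking $t=\eps s$ and $\phi\in C_c^1$ in \eqref{dual2}, we see that $\Ke(\eps s)f\to f$ weakly. The convergence is strong because $\|\Ke(\eps s)f\|\le\|f\|$. The same argument applies to $-b$.
\end{proof}

\section{Two-point analysis}\label{Two}

We first pass to the limit in \eqref{doubled}. This is the energy method for well-prepared data, applied in the space of kernels.

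\begin{pro}\label{Prepared}
Let $X\in\cH_0$, $\We(t)=(\Pe(t)\otimes U(t/\eps))X$ and $W(t)=e^{-t\fA}X$. Then
\begin{equation}\label{convW}
\lim_{\eps\searrow0}\Big\{\sup_{t\ge0}\|\We(t)-W(t)\|_\cH^2+\int_0^{+\infty}\fa(\We-W)\md t\Big\}=0.
\end{equation}
Consequently
\begin{equation}\label{convPi}
\lim_{\eps\searrow0}\ \sup_{t\ge0}\|\Ke(t)f-e^{-t\ave A}f\|=0,\qquad f\in\Pi H.
\end{equation}
\end{pro}

\begin{proof}
Write \eqref{energy} for the data $X(\omega,\cdot,z)$ and integrate over $\Omega\times F$. Since $I\otimes U(s)$ preserves $\|\cdot\|_\cH$ and $\fa$, we get
\begin{equation}\label{enW}
\|\We(t)\|_\cH^2+2\int_0^t\fa(\We)\md\tau=\|X\|_\cH^2.
\end{equation}
Let $Z\in\cV_0$. By \eqref{aU}, $\E\int_Fa_S(Z(\omega,\cdot,z))\md z=\fa(Z)<\infty$ for all $S$. So we may use \eqref{dual} with $f=X(\omega,\cdot,z)$ and $\phi=Z(\omega,\cdot,z)$, and integrate over $\Omega\times F$. In the first term we use
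\begin{equation}\label{KW}
(\Ke(t)\otimes I)X=\cU(-t/\eps)\We(t).
\end{equation}
In the second we apply $I\otimes U(\tau/\eps)$ to both arguments of $\fa$. As $Z$ is invariant, the result is
\begin{equation}\label{weakW}
(\We(t),Z)_\cH+\int_0^t\fa(\We,Z)\md\tau=(X,Z)_\cH.
\end{equation}

Fix $T>0$, and let $W^0$ be a weak limit point of $(\We)$ in $L^2(0,T;\cV)$. For $s>0$, $\eta\in C_c^1(0,T)$ and $X'\in\cH$, the semigroup property gives
\[
\int\eta(t-\eps s)\,(\We(t),X')_\cH\md t=\int\eta(t)\,\big(\We(t),(\Pe(\eps s)^*\otimes U(-s))X'\big)_\cH\md t.
\]
By Proposition \ref{Dual} the second argument on the right tends strongly to $\cU(-s)X'$. Hence $\int\eta W^0\md t$ is invariant for all $\eta$, that is, $W^0\in L^2(0,T;\cV_0)$. By \eqref{weakW}, $W^0$ is a variational solution of $\partial_tW^0+\fA W^0=0$, $W^0(0)=X$. Thus $W^0=W$, and the whole family converges weakly.

For $\Phi\in L^2(0,T;\cV)$, the functions $t\mapsto\int_0^t\fa(\We,\Phi)\md\tau$ are equicontinuous, so they converge uniformly on $[0,T]$. By \eqref{weakW}, $(\We(t)-W(t),Z)_\cH\to0$ uniformly on $[0,T]$ for each $Z\in\cV_0$. By density this is also uniform for $Z$ in the compact subset $W([0,T])$ of $\cH_0$. Since $W$ satisfies \eqref{enW} too,
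\[
\|\We(t)-W(t)\|_\cH^2+2\int_0^t\fa(\We-W)\md\tau=2\|X\|_\cH^2-2\re\Big\{(\We(t),W(t))_\cH+2\int_0^t\fa(\We,W)\md\tau\Big\},
\]
and the right hand side tends to $0$ uniformly on $[0,T]$. By \eqref{enW}, the contribution of the times $t\ge T$ to \eqref{convW} is at most $3(\|\We(T)\|_\cH^2+\|W(T)\|_\cH^2)$. This tends to $6\|W(T)\|_\cH^2$, which is small for large $T$. So \eqref{convW} holds.

For $f=c\,Xg$, the limit \eqref{convPi} follows from \eqref{Xg}, \eqref{defA}, \eqref{KW} and the invariance of $W(t)$. It extends to $\Pi H$ by density.
\end{proof}

We turn to the orthogonal complement. Looking at $u\otimes u$ is the classical way of detecting weak mixing. For dissipation on compact domains, correlation operators are used in \cite{BCG,CHV}. Here the correlation is summed over all translates of the datum, and this sum compensates for the lack of compactness.

\begin{pro}\label{Rest}
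Let $f\in H$ satisfy $\Pi f=0$, and put $\ue(t)=\Pe(t)f$. For any $T>0$ and any bounded cube $Q\subset F$,
\[
I^\eps(f):=\E\int_0^T\!\!\int_Q\sum_{k\in\Gamma}|\ue_k(t)|^2\md y\md t\longrightarrow0\qquad\text{as }\eps\searrow0.
\]
\end{pro}

\begin{proof}
By \eqref{tile}, $(I^\eps)^{1/2}$ is a seminorm bounded by $\sqrt T\,\|\cdot\|$. We may therefore assume that $f=(I-\Pi)g$, with $g$ real and elementary. By Proposition \ref{Tensor}, $X=[f,f]$ belongs to $\cH$, and
\[
\rho^\eps:=\int_0^T[\ue(t),\ue(t)]\md t=\int_0^T(\Pe(t)\otimes\Pe(t))X\md t.
\]

\emph{Step 1: $\rho^\eps\to0$ weakly in $\cH$.} We have $\|\rho^\eps\|_\cH\le T\|X\|_\cH$. Proposition \ref{Tensor} and \eqref{energy} give
\[
\fa(\rho^\eps)\le T\int_0^T\fa((\Pe(t)\otimes I)X)\md t\le\frac T2\|X\|_\cH^2.
\]
Let $\rho$ be a weak limit point in $\cV$. For $s>0$, the semigroup property yields
\[
\|(\Pe(\eps s)\otimes\Pe(\eps s))\rho^\eps-\rho^\eps\|_\cH\le2\eps s\|X\|_\cH.
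\]
The adjoint of $\Pe(\eps s)\otimes\Pe(\eps s)$ tends strongly to $\cU(-s)$. Hence $\rho\in\cV_0$.

Now let $Z\in\cV_0$. Since $((I-\Pi)\otimes I)X=X$, we have
\begin{align*}
\big|((\Pe(t)\otimes\Pe(t))X,Z)_\cH\big|&=\big|\big((I\otimes\Pe(t))X,\,((I-\Pi)\Pe(t)^*\otimes I)Z\big)_\cH\big|\\
&\le\|X\|_\cH\,\big\|((I-\Pi)\otimes I)\,(\Pe(t)^*\otimes U(-t/\eps))Z\big\|_\cH.
\end{align*}
The fields $b$ and $-b$ have the same space $\cV_0$. By Proposition \ref{Prepared} for $-b$, the kernel $(\Pe(t)^*\otimes U(-t/\eps))Z$ tends to $e^{-t\fA}Z\in\cH_0$, uniformly in $t$. This limit is annihilated by $(I-\Pi)\otimes I$. Thus $(\rho,Z)_\cH=0$, and the choice $Z=\rho$ gives $\rho=0$.

For any cube $Q'\subset Q$, the map $X'\mapsto\E\iint_{Q'\times Q'}X'$ is continuous on $\cH$. Therefore
\begin{equation}\label{means}
\lim_{\eps\searrow0}\ \E\int_0^T\sum_k\Big(\int_{Q'}\ue_k(t)\md y\Big)^2\md t=0.
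\end{equation}

\emph{Step 2: the event on which $D$ is bounded below.} Let $\Omega_\alpha$ be the event that $D\ge\alpha I_m$ a.e.\ on $Q$. Divide $Q$ into cubes $Q'$ of side $\ell$, and use on each of them the Poincar\'e inequality
\begin{equation}\label{poinc}
\int_{Q'}|u|^2\le\ell^{-m}\Big|\int_{Q'}u\Big|^2+\ell^2\int_{Q'}|\nabla u|^2.
\end{equation}
By \eqref{means}, \eqref{tile} and \eqref{energy}, the contribution of $\Omega_\alpha$ to $I^\eps(f)$ is at most $o(1)+\ell^2\|f\|^2/(2\alpha)$. As $\ell$ can be taken arbitrarily small, this contribution tends to $0$.

\emph{Step 3: the complementary event.} Write $f=h+r$, where $h$ is a finite sum of elementary functions. Then $\sum_k|h_k|\le M$ for some constant $M$. Positivity and the $L^\infty$ bound give $\sum_k|\Pe(t)h_k|\le M$, so $\sum_k|\Pe(t)h_k|^2\le M^2$. Together with Step 2, this shows that
\[
\limsup_{\eps\searrow0}I^\eps(f)\le2T|Q|M^2\,\PP(\Omega\setminus\Omega_\alpha)+2T\|r\|^2.
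\]
By \eqref{HD}, $\PP(\Omega_\alpha)\to1$ as $\alpha\searrow0$. Since $\|r\|$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Proofs of the main theorems}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{ThMain}]
The component $\Pi\uin$ is covered by \eqref{convPi} and Theorem \ref{ThAve}. Let $f=(I-\Pi)\uin$. We claim that
\begin{equation}\label{dies}
\lim_{\eps\searrow0}\int_0^T\|\Pe(t)f\|^2\md t=0,\qquad T>0.
\end{equation}
In setting (S) this is Proposition \ref{Rest} with $Q=F$, by \eqref{tile}.

In setting (D), let $\mathcal T$ be the set of those $\phi\in L^2$ for which
\[
\lim_{R\to+\infty}\ \limsup_{\eps\searrow0}\ \sup_{t\le T}\|\mathbf 1_{\{|y|>R\}}\Pe(t)\phi\|=0.
\]
It is a closed subspace. It contains each $V^{(\lambda)}$, since for $\phi\in V^{(\lambda)}$ the functions $e^{i\lambda t/\eps}\Pe(t)\phi$ converge in $C([0,T];L^2)$ by \eqref{convPi}. So $\mathcal T$ contains $\Pi H$, and in particular $|\chi|\in V^{(0)}$. By positivity it contains every function bounded by a multiple of $|\chi|$, and $\uin$ is a limit of such functions. Hence $f\in\mathcal T$, and \eqref{dies} follows from Proposition \ref{Rest}.

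Since $\|\Pe(t)f\|$ is non increasing, \eqref{dies} gives $\sup_{t\ge\delta}\|\Ke(t)f\|\to0$. This proves the first limit. The statement on $\delta=0$ follows from \eqref{convPi} and $\ve(0)=\uin$.

For the second limit, put $\phi=R_Sf$. Then $\|\phi\|^2+\E\,a_S(\phi)=(f,\phi)\le\|f\|^2$. Use \eqref{dual2} with $\eps=t/S$ and take expectations:
\[
(f,R_Sf)\le\|K^{t/S}(t)f\|\,\|f\|+\sqrt t\,\|f\|^2.
\]
Letting $S\to+\infty$ and then $t\searrow0$, we obtain $(f,R_Sf)\to0$. By the spectral theorem, $\|e^{-tA_S}f\|^2\le C_t\,(f,R_Sf)\to0$ for every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThBounded}]
The group $G$ preserves the order of symmetric matrices. Hence $\kappa^{-1}D\le G(s)D\le\kappa D$, and the same bounds hold for $\ave D_S$ and for its limit.

\emph{Cases (a) and (b).} In case (b), the invariant sets $E_n=\{y:\sup_s|Y(s;y)|\le n\}$ exhaust $\R^m$ up to a null set. Take $\phi\in C^1_c$ equal to $1$ on $\{|y|\le n\}$. The means $\frac1S\int_0^SU(s)\phi\md s$ are bounded in $V$, and any weak limit point is a first integral in $V$ equal to $1$ on $E_n$. By density, the conclusions of Theorem \ref{ThMain} hold for all data, as they do in case (a).

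Put $E=\R^m$ in case (a) and $E=E_n$ in case (b). Consider the Hilbert space of $\Gamma$-stationary matrix fields on $E$, with squared norm $\E\int_{F\cap E}|D^{-1/2}MD^{-1/2}|^2$. The flow preserves $\E\int_{F\cap E}h$ for stationary $h\ge0$. In case (a) this is \eqref{mass} for the kernel $h(y)\sum_k\mathbf 1_{F+k}(Y(-s;y))\mathbf 1_{F+k}(z)$. Moreover
\[
D^{-1/2}(G(s)M)D^{-1/2}=O_s\,\big(D^{-1/2}MD^{-1/2}\big)(Y(s;\cdot))\;{}^tO_s,
\]
where $O_s=D^{-1/2}\,\partial Y(s;\cdot)^{-1}D^{1/2}(Y(s;\cdot))$ satisfies $O_s\,{}^tO_s\le\kappa I_m$. Thus $G(s)$ has norm at most $\kappa$ on this space. The Ces\`aro means of a power bounded operator on a Hilbert space converge strongly. So $\ave D_N=\frac1N\sum_{j<N}G(1)^j\ave D_1$ converges as the integer $N$ tends to infinity. Since $D^{-1/2}(\ave D_S-\ave D_{\lfloor S\rfloor})D^{-1/2}=\mathcal O(1/S)$, the limit $\ave D$ exists locally in measure.

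Let $\hat A=-\dv(\ave D\nabla)$, with form domain $V$. For $f\in H$ put $\psi=(I+\hat A)^{-1}f$. Subtracting the equations for $R_Sf$ and $\psi$ gives
\[
\|R_Sf-\psi\|^2\le\kappa\,\|D^{-1/2}(\ave D_S-\ave D)\nabla\psi\|^2,
\]
which tends to $0$ by dominated convergence. So $e^{-tA_S}\to e^{-t\hat A}$ strongly, and Theorem \ref{ThMain} gives $e^{-t\hat A}=e^{-t\ave A}\Pi$. Hence $\Pi=I$, $w=v$, and $\ve\to w$ uniformly in time.

For $\uin=c\,Xg$ with $X\in\cH_0$, we have $\ve-v=c\,(\cU(-t/\eps)(\We-W))g$. The convergence of the gradients then follows from \eqref{Xg}, \eqref{convW} and $\fa(\cU(s)X')\le\kappa\,\fa(X')$. It extends to all data by density, because $\int_0^T\E\,a(\ve)\md t$ and $\int_0^T\E\,a(w)\md t$ are at most $\kappa\|\uin\|^2/2$.

\emph{Case (c).} Let $a^\eps_t$ and $\hat a$ be the forms with matrices $G(t/\eps)D$ and $\ave D$. The family $(\ve)$ is bounded in $L^2(0,T;V)$, and \eqref{dual} reads
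\[
(\ve(t),\phi)+\int_0^ta^\eps_\tau(\ve,\phi)\md\tau=(\uin,\phi),\qquad\phi\in V.
\]
Along a subsequence, $\ve\to v^0$ weakly in $L^2(0,T;V)$, and $(\ve(t)-v^0(t),\phi)\to0$ uniformly in $t$ for each $\phi\in L^2$.

Fix $\phi\in V$ and $\eta>0$. By dominated convergence, the fields $D^{-1/2}(G(s)D)\nabla\phi$, $s\ge0$, form a relatively compact subset of $L^2$. So each lies within $\eta$ of one of finitely many fields $D^{-1/2}\psi_j$, with $\psi_j\in C_c^\infty$. Therefore
\[
|a^\eps_t(\ve-v^0,\phi)|\le\max_j|(\ve-v^0,\dv\psi_j)|+\eta\,a(\ve-v^0)^{1/2},
\]
and the left hand side tends to $0$ in $L^1(0,T)$. Next, $\int_0^tG(\tau/\eps)D\md\tau=t\ave D_{t/\eps}$. Hence $D^{-1/2}(G(t/\eps)D-\ave D)D^{-1/2}$ tends to $0$ weakly $\star$ in $L^\infty((0,T)\times\R^m)$. These two facts give
\[
\int_0^ta^\eps_\tau(\ve,\Phi)\md\tau\longrightarrow\int_0^t\hat a(v^0,\Phi)\md\tau
\]
uniformly in $t$, first for step functions $\Phi$ and then for all $\Phi\in L^2(0,T;V)$. Thus $v^0=w$. We also have $\int_0^ta^\eps_\tau(w)\md\tau\to\int_0^t\hat a(w)\md\tau$. Expanding $\|\ve(t)-w(t)\|^2+2\int_0^ta^\eps_\tau(\ve-w)\md\tau$ and using the two energy identities, as in Proposition \ref{Prepared}, we find that this quantity tends to $0$ uniformly on $[0,T]$.
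\end{proof}

\begin{proof}[Proof of Theorem \ref{ThEnh}]
By Theorem \ref{ThMain}, $\|\ue(t)\|\to\|e^{-t\ave A}\Pi\uin\|$. These limits all vanish if and only if $\Pi=0$, that is, $\cV_0=\{0\}$.

Assume now that the coefficients are periodic, and let $\Xi\subset\R^m$ be the set of quasi-momenta of Bloch eigenfunctions. The Bloch transform
\[
\hat X(\xi,y,z)=\sum_{k\in\Z^m}X(y+k,z)\,e^{-i\xi\cdot(y+k-z)}
\]
is, up to a constant factor, unitary from $\cH$ onto $L^2([0,2\pi]^m;L^2(\T^m\times\T^m))$. It turns $\nabla_y$ into $\nabla_y+i\xi$. It turns $\cU(s)$ into the conjugation of the Hilbert--Schmidt operator $\hat X(\xi)$ by the unitary operator $U_\xi(s)=e^{-i\xi\cdot y}U(s)e^{i\xi\cdot y}$ of $L^2(\T^m)$.

Let $Z\in\cV_0\setminus\{0\}$. For $\xi$ in a set of positive measure, $\hat Z(\xi)$ is nonzero, commutes with $U_\xi$ and has its range in $H^1(\T^m)$. As in the proof of Theorem \ref{ThAve}, this range contains an eigenfunction of $U_\xi$. So $|\Xi|>0$.

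Conversely, suppose that $|\Xi|>0$. Consider the triples $(\xi,\lambda,p)\in[0,2\pi]^m\times\R\times L^2(\T^m)$ such that $e^{i\xi\cdot y}p$ is a Bloch eigenfunction with frequency $\lambda$, $\|p\|_{L^2}=1$ and $|\lambda|+\|p\|_{H^1}\le n$. They form a compact set, whose projection $\Xi_n$ on the variable $\xi$ has positive measure for some $n$. A continuous surjection between compact metric spaces has a Borel section. We thus obtain a Borel family $(p_\xi)_{\xi\in\Xi_n}$, which we extend by zero to all $\xi\in\R^m$. Then $\hat Z=p_\xi(y)\overline{p_\xi(z)}$ defines a nonzero element of $\cV_0$.

It remains to show that $|\Xi|>0$ implies $\Xi=\R^m$. Let $\phi_\xi=e^{i\xi\cdot y}p_\xi$. By continuity of translations in $L^2$, we have $\int_{\R^m}\int_F|\phi_{\xi+\xi'}|\,|\phi_\xi|\md y\md\xi>0$ for all small $\xi'$. So for some $\xi$ the function
\[
\frac{\phi_{\xi+\xi'}\,\overline{\phi_\xi}}{|\phi_{\xi+\xi'}|+|\phi_\xi|},
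\]
set equal to $0$ where the denominator vanishes, is nonzero. It belongs to $H^1_\loc$, because $(p,q)\mapsto p\bar q/(|p|+|q|)$ is Lipschitz. It is therefore a Bloch eigenfunction of quasi-momentum $\xi'$, and $\Xi$ contains a neighborhood of $0$. Finally, if $\phi$ is a Bloch eigenfunction of quasi-momentum $\xi$, then $\phi^n|\phi|^{1-n}$ is one of quasi-momentum $n\xi$ (compare the multiplication of eigenvalues in \cite{Zl}). Hence $\Xi=\R^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThGen}]
Let $f=(I-\Pi)\uin$.

1. Apply \eqref{convPi} to $\Pi\uin$ and Proposition \ref{Rest} to $f$.

\medskip
2. The set $\mathcal G=\{\gamma\in C^\infty(\R^m):1\le\gamma\le1+\delta\}$ is a complete metric space for the local uniform convergence of all derivatives. The space $V$ and the projection $\Pi$ are the same for all matrices $\gamma D$. Let $u_\gamma$ be the solution with matrix $\gamma D$ and datum $f$, and let $\Ke_\gamma(t)f$ be the filtered solution. Suppose that the assertion is false. By \eqref{convPi}, $w_\gamma=\lim_\eps\Ke_\gamma(t)f$ then exists for every $\gamma\in\mathcal G$, and $w_1\ne0$. Put
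\[
h^\eps(\gamma)=(\Ke_\gamma(t)f,w_1),\qquad h(\gamma)=(w_\gamma,w_1).
\]
The difference $u_\gamma-u_{\gamma'}$ solves the problem of Proposition \ref{WP} with zero datum and
\begin{equation}\label{flux}
J=(\gamma-\gamma')D^{1/2}\nabla u_{\gamma'}.
\end{equation}
By \eqref{est} and dominated convergence, $h^\eps$ is continuous on $\mathcal G$. Also $\|w_\gamma-w_1\|\le\delta\|f\|$. After decreasing $\delta$, we may therefore assume that $h$ does not vanish on $\mathcal G$. By Baire's theorem, the pointwise limit $h$ has a point of continuity $\gamma_*$.

Let $\zeta_R(y)=\zeta(y/R)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. For $\re\mu>0$ set
\[
\gamma_{R,\mu}=\zeta_R\gamma_*+(1-\zeta_R)\mu.
\]
By \eqref{est} and \eqref{flux}, the solution $u_{\gamma_{R,\mu}}$ is continuous in $\mu$ with values in $L^2(0,t;V)$. Using \eqref{flux} again, its difference quotients in $\mu$ converge in $C([0,t];L^2)$. So $\mu\mapsto h^\eps(\gamma_{R,\mu})$ is holomorphic, and it is bounded by $\|f\|\,\|w_1\|$. For $\mu\in[1,1+\delta]$, we have $\gamma_{R,\mu}\to\gamma_*$ in $\mathcal G$ as $R\to+\infty$. Two applications of Vitali's theorem give
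\begin{equation}\label{vitali}
\lim_{R\to+\infty}\ \lim_{\eps\searrow0}h^\eps(\gamma_{R,\mu})=h(\gamma_*)\ne0,\qquad\re\mu>0.
\end{equation}

Now take $\mu\ge1$ real and $u=u_{\gamma_{R,\mu}}$. Write $f=f'+r$ with $f'\in L^1\cap L^2$, and tile $\R^m$ by cubes of side $\ell$. By Proposition \ref{Rest}, the finitely many cubes which meet the support of $\zeta_R$ contribute $o(1)$ to $\int_0^t\|u\|^2\md\tau$. On the other cubes the diffusion matrix is at least $\mu\alpha I_m$. There we use \eqref{poinc}, the $L^1$ and $L^2$ contraction properties and the energy identity. Since $\|u\|$ is non increasing in time, we obtain
\[
\limsup_{\eps\searrow0}\|u(t)\|^2\le2\|r\|^2+2\ell^{-m}\|f'\|_{L^1}^2+\frac{\ell^2\|f\|^2}{2\alpha\mu t}.
\]
This bound does not depend on $R$. Choosing $r$, $\ell$ and $\mu$ in this order makes it arbitrarily small, which contradicts \eqref{vitali}.

\medskip
3. We arrange that thin moving sheets of fluid drag the whole solution far away, while most of the fluid is at rest. Choose a real $\phi\in C_c^\infty(B(0,r))$ with $\|\phi\|=1$ and $\|\nabla\phi\|\le\frac1{10}$, and take $\uin=\phi$. Choose $\delta>0$ such that $\|\mathbf 1_{\{y_3\in\Sigma\}}\phi\|\le\frac1{10}$ whenever $|\Sigma|\le2\delta$. We construct by induction divergence free fields $b_n\in C_c^\infty$ with pairwise disjoint supports. The support of $b_n$ will lie in $\R^2\times\Sigma_n$, with $\Sigma_n$ compact and $|\Sigma_n|\le2^{-n}\delta$.

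At step $n\ge1$, let $K\subset B(0,L)$ be the union of the previous supports. Take a smooth $\eta:\R\to[0,1]$ which vanishes near $\bigcup_{j<n}\Sigma_j$ and satisfies $|\{\eta\ne1\}|\le2\delta$. Put $\tilde\phi=\eta(y_3)\phi$, so that $\|\tilde\phi-\phi\|\le\frac1{10}$. Choose $\tau\in(0,1)$ with $\sqrt\tau\,\|\nabla\tilde\phi\|\le\frac1{10}$, and $M_n\ge n$ with $M_n\tau>L+r$. Define
\[
\Phi_n(t,y)=\begin{cases}\tilde\phi(y-M_nte_1),&0\le t<\tau,\\ \phi(y-M_nte_1),&\tau\le t\le1.\end{cases}
\]
The supports of the functions $\Phi_n(t)$ lie in a compact set disjoint from $K$. Let $\zeta\in C_c^\infty(\R^3\setminus K)$ equal $1$ near this set, with support in $\{|y_3|\le\ell\}$ for some integer $\ell$. Let $\beta$ be smooth and $1$-periodic, with mean $1$ and with support of measure at most $2^{-n}\delta/(2\ell)$ in each period. For an integer $N$, set
\[
b_n=M_n\,\beta(Ny_3)\,\big(\partial_2(y_2\zeta),-\partial_1(y_2\zeta),0\big).
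\]
This field has the required properties, and it equals $M_n\beta(Ny_3)e_1$ on the support of $\Phi_n(t)$. Let $B$ be a periodic primitive of $\beta-1$. For $t\ne\tau$,
\[
\partial_t\Phi_n+b_n\cdot\nabla\Phi_n=M_n(\beta(Ny_3)-1)\partial_1\Phi_n=\dv J_n,\qquad J_n=\frac{M_n}NB(Ny_3)\,(-\partial_3\Phi_n,0,\partial_1\Phi_n).
\]
We fix $N$ so large that $\|J_n\|_{L^2((0,1)\times\R^3)}\le\frac1{40}$. This ends step $n$.

Let $b=\sum_n\eps_nb_n$, where $\eps_n\searrow0$ so fast that the series converges in the Schwartz class and $\sum_{j>n}\eps_j\|b_j\|_{L^\infty}\le\eps_n/40$. Each point either is fixed by the flow or stays in the support of one $b_n$. So all orbits are bounded.

Take $\eps=\eps_n$. The fields $b_j$ with $j<n$ vanish on the support of $\Phi_n$. Hence, for $t\ne\tau$, the error $e=\ue-\Phi_n$ satisfies
\[
\partial_te+\frac1\eps\,b\cdot\nabla e=\dv(\nabla e+J),\qquad J=\nabla\Phi_n-J_n-\Phi_n\sum_{j>n}\frac{\eps_j}{\eps_n}b_j.
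\]
On each of the intervals $(0,\tau)$ and $(\tau,1)$, the $L^2$ norm of $J$ is at most $\frac1{10}+\frac1{40}+\frac1{40}=\frac3{20}$. The initial error and the jump at $t=\tau$ are each at most $\frac1{10}$. So \eqref{est} gives $\|e(1)\|\le\frac12$.

Let $E=\{y\in B(M_ne_1,r):y_3\notin\bigcup_j\Sigma_j\}$. On $E$ we have $b=0$, hence $\ve=\ue$. Therefore
\[
\|v^{\eps_n}(1)\|_{L^2(E)}\ge\|\Phi_n(1)\|_{L^2(E)}-\frac12\ge\frac9{10}-\frac12.
\]
Since $M_n\to+\infty$, the sequence $(v^{\eps_n}(1))_n$ has no convergent subsequence in $L^2(\R^3)$.
\end{proof}

\appendix
\section{Proofs of Propositions \ref{Product}, \ref{WP}}\label{App}

We use the variational theory of parabolic problems on a ball $B$, see \cite{DL}. A continuous coercive form on $H^1_0(B)$ gives a unique solution for each datum in $L^2(B)$ and each source in $L^2(0,T;H^{-1}(B))$. Functions of $L^2(0,T;H^1_0(B))$ with time derivative in $L^2(0,T;H^{-1}(B))$ are continuous with values in $L^2(B)$, and their scalar products obey the Leibniz rule.

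\begin{proof}[Proof of Proposition \ref{Product}]
Let $\zeta_R$, $R\ge1$, be the cut-off functions of Section \ref{Proofs}. By \eqref{Hb} and \eqref{HD},
\[
|b\cdot\nabla\zeta_R|+|D^{1/2}\nabla\zeta_R|\le C\,\mathbf 1_{\{|y|\ge R\}}.
\]
The Leibniz rule applies to the functions $\zeta_Ru_j$ and gives
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta_R^2u_1\bar u_2\md y=\frac1\eps\int u_1\bar u_2\;b\cdot\nabla\zeta_R^2\md y-(J_1,D^{1/2}\nabla(\zeta_R^2u_2))-(D^{1/2}\nabla(\zeta_R^2u_1),J_2).
\]
As $R\to+\infty$, the right hand side converges in $L^1(0,T)$ to the announced expression. Take first $u_1=u_2$. Since $u_1(t)\in L^2$ for some $t$, the functions $\int\zeta_R^2|u_1(t)|^2\md y$ converge uniformly on $[0,T]$. So $u_1$ is the uniform limit in $L^2$ of the continuous functions $\zeta_Ru_1$. The same holds for $u_2$, and the formula follows in the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{WP}]
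By Proposition \ref{Product}, any solution satisfies
\[
\frac{\mathrm d}{\mathrm dt}\|u\|^2=-2\re(\gamma D^{1/2}\nabla u+J,D^{1/2}\nabla u)\le-c\,a(u)+\frac1c\|J\|^2.
\]
This gives \eqref{est}, uniqueness and \eqref{energy}. For existence, solve the problem on $B(0,n)$ with Dirichlet conditions and extend the solution by zero. These solutions satisfy \eqref{est}, and any weak limit point in $L^2(0,T;V)$ solves the problem on $\R^m$. By uniqueness the whole sequence converges weakly.

Let $\gamma=1$ and $J=0$. Positivity and the $L^\infty$ bound hold on balls by the weak maximum principle, and they pass to the limit. Let $\tilde P^\eps$ be the semigroup associated with $-b$. Proposition \ref{Product} shows that $(\Pe(\tau)f,\tilde P^\eps(t-\tau)g)$ does not depend on $\tau$. Hence $\Pe(t)^*=\tilde P^\eps(t)$, and the $L^1$ bound follows by duality. Finally, $\Pe(t)$ is measurable in $\omega$, being obtained by weak limits from Galerkin approximations in fixed bases. It commutes with $f\mapsto f_k$ by uniqueness.
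\end{proof}

\end{document}
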